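\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mg}{m_{3/2}}
\newcommand{\mh}{\hat m}
\newcommand{\se}{s_{\epsilon}}
\newcommand{\gx}{\tilde g_x}
\newcommand{\tev}{\,{\rm TeV}}
\newcommand{\MF}{\mathcal{M}_F}
\newcommand{\MS}{\mathcal{M}_S^2}
\newcommand{\hc}{{\rm h.c.}}

\title{\bf Fully Sequestered Kinetic Enhancement\\ of Anomaly Mediation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kinetic mixing between hypercharge and an unsequestered $U(1)_x$ is known to
cure the tachyonic sleptons of anomaly mediation. That solution gives up
ultraviolet insensitivity, needs a singlet in the supersymmetry-breaking
sector, and relies on a cancellation between $D$-terms. We remove all three
drawbacks. In our model every sector is sequestered, the new couplings are
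dimensionless, and kinetic mixing is the only link to the visible fields.
We find the global minimum of the new sector's tree-level potential in closed
form, and show that it generates a finite, positive, flavour-universal scalar
mass at one loop. The sleptons are stable and electroweak symmetry can break
over an order of magnitude in a single parameter. We also prove an upper bound
on the one-loop scalar masses induced by a Higgsed $U(1)$, valid to all orders
in supersymmetry breaking. It rules out a one-loop solution with only one
sequestered $U(1)$. Our model has two, and saturates the bound.
\end{abstract}

\section{Introduction}

If supersymmetry is realized within a few orders of magnitude of the weak
scale, its breaking must reach the squarks and sleptons in a way that respects
flavour. Anomaly-mediated supersymmetry breaking (AMSB) achieves this through
ultraviolet (UV) insensitivity: the soft terms at any scale are fixed by the
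couplings at that scale and by the gravitino mass $\mg$~\cite{RS,GLMR}. It also
works when the sector that breaks supersymmetry has no gauge singlets. In the
minimal supersymmetric Standard Model (MSSM), however, it makes the slepton
squared masses negative.

The known remedies are mostly of two kinds. The first keeps the supergravity
compensator as the only source of supersymmetry breaking and enlarges the
visible sector. One can add messengers with Standard Model (SM)
charges~\cite{PR,NW,HL,CL,GKZ}, new lepton Yukawa couplings~\cite{CLMP,MSS}, or
a new gauge charge for the leptons~\cite{KSS,JJ,AKMN,HMP,IKM}. The second kind
lets a vector multiplet feel supersymmetry breaking
directly~\cite{KK,DVW,BLPW}, and so loses UV insensitivity. Recent
phenomenological studies continue to use either messengers or a universal
scalar mass put in by hand~\cite{LW,ALR}.

The proposal closest to ours is that of Kumar, Morrissey and Spray
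(KMS)~\cite{KMS}, which is of the second kind. There an unsequestered $U(1)_x$
mixes kinetically with hypercharge with strength $\epsilon$, and the squared
mass of a scalar of hypercharge $Y_i$ shifts by
\be
\delta m_i^2 = Y_i^2A + Y_iB \ .
\label{AB}
\ee
No light field with SM charges is added, and $A>0$ can lift all the sleptons.
KMS point out three costs. The coefficients depend on incalculable soft terms
and on the running from the high scale. The large $U(1)_x$ gaugino mass that
generates $A$ requires a supersymmetry-breaking singlet. Finally,
$B=O(\epsilon)$ while $A=O(\epsilon^2)$, so $B$ must be reduced by a tuning of
order $\epsilon$. The variation they suggest for recovering UV insensitivity
gauges $B-L$, as in Refs.~\cite{JJ,AKMN}.

In this paper we show that hypercharge mixing alone suffices, with none of
these costs. We sequester the $x$ sector along with the MSSM. A holomorphic
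K\"ahler term turns $\mg$ into tree-level $x$-sector masses, as in
Refs.~\cite{GM,NW,HL}. The $U(1)_x$ multiplet is then Higgsed with a split
spectrum, and it generates $A$ at one loop. Since the AMSB squared masses arise
at two loops, this can compensate for the factor $\epsilon^2$.

The difficulty is the sign. One-loop masses from split vector multiplets, or
gauge messengers, have been found to be negative at leading order in the
$F$-terms and in simple $R$-symmetric models~\cite{IS}, and generically at
small gauge coupling~\cite{BK}. We prove an inequality that needs none of these
limits and that identifies what a positive sign requires. We then construct a
model that attains it, using the $D$-term of a second hidden $U(1)$. To our
knowledge this is the first solution of the slepton problem in which the
compensator is the only source of supersymmetry breaking, no light SM-charged
field is added, and the MSSM fields acquire no new charges or superpotential
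couplings.

Section~\ref{sec:setup} defines the model and states the bound.
Section~\ref{sec:viable} gives the vacuum and the MSSM spectrum, and
Section~\ref{sec:pheno} discusses some consequences. We conclude in
Section~\ref{sec:conc}. The proofs are in
Appendices~\ref{app:loop}--\ref{app:chi}.

\section{Couplings and Soft Terms\label{sec:setup}}

The $x$ sector has gauge group $U(1)_x\times U(1)_z$ and the chiral multiplets
of Table~\ref{tab:fields}. These are SM singlets and form a vector-like set, so
there are no gauge anomalies. The MSSM fields are neutral under both new
groups. The superpotential is
\be
W_x=\lambda S_0PN+yS_+N^2+S_-(\eta HH'-\kappa P^2)
+\zeta P(\Psi\Xi+\Psi'\Xi')\ ,
\label{W}
\ee
and the only coupling to the MSSM is the kinetic mixing~\cite{Holdom,DKM}
\be
\mathscr{L}\supset\frac{\epsilon}{2}\int d^2\theta\,B^\alpha X_\alpha+\hc
\label{mix}
\ee
We remove the mixing by $V_Y\to V_Y-\se V_x$ and $V_x\to c_\epsilon V_x$, where
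$c_\epsilon=(1-\epsilon^2)^{-1/2}$ and $\se=\epsilon c_\epsilon$. The $U(1)_x$
coupling becomes $\gx=c_\epsilon g_x$, and an MSSM field couples to $V_x$ with
strength $-\se g_YY_i$. We take $\epsilon>0$.

\begin{table}[t]
\centering
\begin{tabular}{|c|cc|cc|ccc|cccc|}
\hline
 & $H$ & $H'$ & $P$ & $N$ & $S_0$ & $S_+$ & $S_-$
 & $\Psi$ & $\Psi'$ & $\Xi$ & $\Xi'$\\
\hline
$U(1)_x$ & $1$&$-1$&$0$&$0$&$0$&$0$&$0$&$-1$&$1$&$1$&$-1$\\
$U(1)_z$ & $1$&$1$&$1$&$-1$&$0$&$2$&$-2$&$-1$&$-1$&$0$&$0$\\
$R$      & $0$&$0$&$0$&$0$&$2$&$2$&$2$&$1$&$1$&$1$&$1$\\
\hline
\end{tabular}
\caption{Chiral multiplets of the $x$ sector. The last four serve only to
cancel anomalies while remaining massive.}
\label{tab:fields}
\end{table}

The $x$ sector has a messenger parity~\cite{DG},
\be
\Pi:\qquad V_x\to-V_x,\quad H\leftrightarrow H',\quad
\Psi\leftrightarrow\Psi',\quad\Xi\leftrightarrow\Xi' \ .
\ee
If we let it act also as $V_Y\to-V_Y$, it is broken only by the hypercharge
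couplings of the MSSM fields. It allows Eq.~\eqref{mix} and forbids the mixing
of $V_z$ with $V_x$ or $V_Y$. This pattern results, for example, when
$\epsilon$ comes from heavy vector-like fields that are neutral under $U(1)_z$.
It is stable, because holomorphic kinetic mixing is renormalized only at one
loop~\cite{MPZ} and ${\rm tr}(xz)={\rm tr}(Yz)=0$.

\subsection{Supersymmetry Breaking and Sequestering}

Both the MSSM and the $x$ sector are sequestered. They feel supersymmetry
breaking only through the compensator $\phi=1+\theta^2\mg$. After the fields
are rescaled, $\phi$ appears at tree level in just one $x$-sector
operator,\footnote{As in Refs.~\cite{NW,HL}, we call a sector sequestered if
it has no contact terms with the supersymmetry-breaking fields in the conformal
frame. A stricter usage that excludes holomorphic K\"ahler terms is discussed
in Ref.~\cite{DTT}.}
\be
\mathscr{L}\supset-c\int d^4\theta\,\frac{\phi^\dagger}{\phi}\,PN+\hc
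\label{GM}
\ee
Equations~\eqref{W} and \eqref{GM} contain all the dimensionless superpotential
and holomorphic K\"ahler couplings allowed by Table~\ref{tab:fields} and $\Pi$.
Rephasing the fields makes them all positive. A non-zero $R$ charge for
$H_uH_d$ forbids $S_0H_uH_d$. We assume that the two allowed dimensionful
superpotential terms, $S_0$ and $\Xi\Xi'$, are absent, which is technically
natural.

In components, Eq.~\eqref{GM} adds $-c\,\mg PN$ to the superpotential and
$-b(PN+\hc)$ to the potential, with
\be
b=c\,\mg^2\ .
\ee
The first term is removed by the shift $S_0=\tilde S_0+c\,\mg/\lambda$. The
tree-level theory is therefore that of Eq.~\eqref{W}, with
$S_0\to\tilde S_0$, deformed by the single soft term $b$. All tree-level
$x$-sector masses are proportional to $\sqrt c\,\mg$.

Above these masses every other soft term lies on the AMSB trajectory. Heavy
supersymmetric thresholds that respect our assumptions affect the spectrum only
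through the values of the running couplings, up to power corrections. The model
is UV insensitive in this usual sense. No gaugino has a tree-level soft mass,
so the supersymmetry-breaking sector need not contain a singlet.

\subsection{MSSM Soft Masses\label{sec:soft}}

It is useful to begin with a general weakly coupled $x$ sector whose chiral
fields have canonical kinetic terms, charges $x_j$ and expectation values
$v_j$. We assume that:
\begin{enumerate}
\item[(i)] the tree-level vacuum of the $x$ sector has no tachyons and breaks
$U(1)_x$, with vector mass $m_x^2=2\gx^2\sum_jx_j^2|v_j|^2$;
\item[(ii)] the $U(1)_x$ gaugino has no tree-level soft mass;
\item[(iii)] either $V_x$ is the only hidden vector multiplet, or it is the
only one that is odd under an unbroken parity.
\end{enumerate}
The superpotential and the holomorphic soft terms are arbitrary. Let $m^2$ be
the Hermitian matrix of non-holomorphic scalar masses that come from soft terms
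and from $D$-term expectation values. In the second case of (iii), restrict it
to the odd fields. Let $m_{\max}^2$ be its largest eigenvalue, or zero if that
is negative.

We prove in Appendix~\ref{app:loop} that the one-loop value of $A$ obeys
\be
\boxed{\;A\;\le\;\frac{\se^2g_Y^2}{16\pi^2}\;
m_x^2\,\ln\!\left(1+\frac{2m_{\max}^2}{m_x^2}\right).\;}
\label{bound}
\ee
The bound holds for any number of fields and any size of supersymmetry
breaking, with or without an $R$ symmetry. With $\se g_Y$ replaced by the
appropriate coupling, it applies to any light scalar charged under such a
$U(1)$. In particular, under (i)--(iii), $F$-terms and holomorphic soft terms
alone always give $A\le0$.

Suppose now that the $x$ sector is sequestered and that its gauge group is
just $U(1)_x$. The only non-holomorphic masses at tree level are $x_jd_x$, with
$d_x=\gx^2\sum_jx_j|v_j|^2$. The same $D$-term gives
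$B_{\rm tree}=-\se g_Yd_x/\gx$. Using $\ln(1+u)\le u$ in Eq.~\eqref{bound},
\be
A\le\frac{\se\,g_Y\,\gx\max_j|x_j|}{8\pi^2}\,|B_{\rm tree}|\ .
\label{nogo}
\ee
Raising both the $Y=1$ and the $Y=-1/2$ sleptons requires $-A<B<A/2$, and hence
$A>|B|$. At weak coupling this contradicts Eq.~\eqref{nogo}, unless
$B_{\rm tree}$ is small enough to cancel against loop corrections. In that case
the bound on $A$ is itself of two-loop order. A sequestered $U(1)_x$ on its own
therefore cannot solve the slepton problem at one loop, whatever its matter
content.

This is the reason for $U(1)_z$. Its $D$-term can give $H$ and $H'$ the same
positive squared mass while $\Pi$ keeps $B=0$.

\section{$X$-Sector Parameters and MSSM Spectra\label{sec:viable}}

We now give the vacuum of the model, evaluate $A$, and find the range in which
the MSSM spectrum is acceptable.

\subsection{Symmetry Breaking in the $X$ Sector}

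The $b$ term drives $PN$ away from zero. The $F$-term of $S_+$ favours small
$N$, and that of $S_-$ ties $HH'$ to $P^2$. Together they push the vacuum
towards fields of positive $z$ charge, until the $U(1)_z$ $D$-term stops the
runaway. Similar stabilization occurs in gauged O'Raifeartaigh
models~\cite{DKS,AKOY}.

Define the combinations of couplings
\be
k=1+\frac{2\kappa}{\eta},\qquad
\frac1{G^2}=\frac1{g_z^2}+\frac2{\eta^2},\qquad
r=\sqrt{1+\frac{2y^2}{G^2}},\qquad
\delta=kG^2\,\frac{r-1}{r}\ ,
\label{defs}
\ee
and assume that
\be
\zeta^2\ge\sqrt2\,\delta,\qquad
\frac{\kappa}{\sqrt2}\ge\sqrt{k\delta}+\frac{\delta}{\eta}\ .
\label{cond}
\ee
Since $\delta<kg_z^2$, these conditions hold for any non-zero Yukawa couplings
if $g_z$ is small enough.

We prove in Appendix~\ref{app:vac} that, for every $c>0$, the tree-level
$x$-sector potential then has a global minimum that is unique up to gauge
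transformations. It lies at
\be
P^2=p_0\equiv w_0\sqrt{\frac rk},\qquad
N^2=q_0\equiv w_0\sqrt{\frac kr},\qquad
H^2=H'^2=h^2\equiv\Big(\kappa-\frac\delta\eta\Big)\frac{p_0}{\eta}\ ,
\label{vac}
\ee
where $w_0=b/(\lambda^2+r\delta)$. These four fields are real and positive, and
$\tilde S_0$ and all the others vanish. The minimum breaks both gauge
symmetries, preserves $\Pi$, and has no flat directions. The $U(1)_z$ $D$-term
gives each field a squared mass $z_jd$, with
\be
d=\delta\,p_0=\frac{c\,\mg^2}{\sqrt{kr}}\;\frac{r\delta}{\lambda^2+r\delta}>0\ .
\label{d}
\ee

The only chiral multiplet that mixes with $V_x$ is $H_-=(H-H')/\sqrt2$. The
vector has mass $m_x=2\gx h$. Since $S_-=0$, the fermion in $H_-$ has no
Majorana mass, and it forms a Dirac fermion of mass $m_x$ with the gaugino.
For the scalar we use $HH'\supset-H_-^2/2$ and
$\eta h^2-\kappa p_0=-d/\eta$. The $U(1)_z$ $D$-term, the $F$-term of $S_-$ and
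the $U(1)_x$ $D$-term then give, in that order,
\be
V\supset d\,|H_-|^2+d\,{\rm Re}(H_-^2)+m_x^2({\rm Re}\,H_-)^2
=(m_x^2+2d)({\rm Re}\,H_-)^2\ .
\ee
Only the real scalar of the massive vector multiplet is split from the rest,
and it is heavier. The one-loop formula, Eq.~\eqref{master}, gives our main
result:
\be
\boxed{\;A=\frac{\se^2g_Y^2}{16\pi^2}\;
m_x^2\,\ln\!\left(1+\frac{2d}{m_x^2}\right)>0,\qquad B=0\ .\;}
\label{main}
\ee
The couplings are evaluated at $m_x$. Here $m_{\max}^2=d$, so the model
saturates Eq.~\eqref{bound}. The finite logarithm is of the kind familiar from
supersoft masses~\cite{FNW}, and it agrees with the single-pole formula,
Eq.~(2.37) of Ref.~\cite{IS}, evaluated on our spectrum. The negative universal
term of Ref.~\cite{BK} does not control the sign, because the fermion in $H_-$
is massless at $\gx=0$. That reference notes this exceptional case.

The vanishing of $B$ involves no tuning. By $\Pi$, a term linear in $Y_i$ can
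come only from diagrams with a closed loop of MSSM fields. The first such term
is proportional to ${\rm tr}(Ym^2)$. This trace is zero on the AMSB trajectory,
and Eq.~\eqref{main} adds $A\,{\rm tr}\,Y^3=0$ to it.

Corrections to Eq.~\eqref{main} are suppressed by further loop factors. The
shifted tree-level theory and its vacuum preserve the $R$ symmetry, so the
threshold generates no one-loop gaugino masses or trilinear terms. These keep
their MSSM AMSB values, apart from relative corrections of order $\epsilon^2$
to the hypercharge contributions, which we neglect. The one-loop running of
the SM gauge couplings is also unchanged.

\subsection{Small Kinetic Mixing\label{sec:small}}

Both $m_x^2$ and $d$ are proportional to $b$, so $A\propto\se^2c\,\mg^2$. Very
small mixing would then call for a large $c$. This can be avoided by
generating the scale in two steps, an idea we take from Ref.~\cite{KSS}. Add a
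singlet $S_0'$ with $R=2$ and a $\mathbb{Z}_2$-odd singlet $\Sigma$ with $R=0$,
coupled by
\be
\Delta W=(\lambda_0S_0'-\lambda_1S_0)\Sigma^2,\qquad
\Delta\mathscr{L}=-c_0\int d^4\theta\,\frac{\phi^\dagger}{\phi}\,\Sigma^2+\hc\ ,
\label{ext}
\ee
with positive coefficients. Appendix~\ref{app:vac} shows that
Eqs.~\eqref{vac}--\eqref{main} still hold at the global minimum, with $c$
replaced by
\be
c_{\rm eff}\ge c+\frac{\lambda\lambda_1}{\lambda_0^2+\lambda_1^2}\,c_0\ .
\label{ceff}
\ee
Small Yukawa couplings $\lambda_0\sim\lambda_1\ll\lambda$ thus give a large
$c_{\rm eff}$ from K\"ahler coefficients of order one.

\subsection{Viable MSSM Spectra}

Let $\mh=\mg/16\pi^2$. The gaugino masses are
$(|M_1|,|M_2|,|M_3|)=(11g_Y^2,\,g_2^2,\,3g_3^2)\,\mh$. Below $m_x$ the
renormalization group equations are linear in the scalar squared masses, and
the AMSB values solve them. The shifts $\delta m_i^2$ therefore obey the
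homogeneous equations, and for the first two generations they do not run at
one loop. Using the standard AMSB masses (listed for example in
Ref.~\cite{HL}) and writing $\hat A=A-22g_Y^4\mh^2$, we find
\be
\begin{gathered}
m_E^2=\hat A,\qquad
m_L^2=\tfrac14\hat A-\tfrac32g_2^4\mh^2,\qquad
m_Q^2=\tfrac1{36}\hat A+(8g_3^4-\tfrac32g_2^4)\mh^2,\\
m_U^2=\tfrac49\hat A+8g_3^4\mh^2,\qquad
m_D^2=\tfrac19\hat A+8g_3^4\mh^2\ .
\end{gathered}
\label{light}
\ee

We take $\tan\beta$ to be moderate and keep only the top Yukawa coupling. With
$X=\delta m_{Q_3}^2+\delta m_{U_3}^2+\delta m_{H_u}^2$, the running with scale
$Q$ is
\be
16\pi^2\frac{d}{d\ln Q}\,(\delta m_{Q_3}^2,\delta m_{U_3}^2,\delta m_{H_u}^2)
=(2,4,6)\,y_t^2X\ .
\ee
The initial value is $X(m_x)=\frac{13}{18}A$, so $X(Q)=\frac{13}{18}\rho A$ with
$\rho=\exp\big(-\frac{3}{4\pi^2}\int_Q^{m_x}y_t^2\,d\ln Q'\big)$ between 0
and 1. It follows that
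\be
m_{Q_3}^2=m_Q^2-\Delta,\qquad m_{U_3}^2=m_U^2-2\Delta,\qquad
m_{H_u}^2=m_L^2-3\Delta,\qquad m_{H_d}^2=m_L^2\ ,
\label{third}
\ee
where
\be
\Delta=\Delta_0+\tfrac{13}{108}(1-\rho)A,\qquad
\Delta_0=y_t^2\left(\tfrac{16}3g_3^2+3g_2^2+\tfrac{13}9g_Y^2-6y_t^2\right)\mh^2\ .
\label{Delta}
\ee

The slepton squared masses are positive when $A>(22g_Y^4+6g_2^4)\mh^2$. We ask
in addition that the sleptons be heavier than the Wino and that $m_{H_u}^2<0$.
Both hold, for any $\rho$, if
\be
(22g_Y^4+10g_2^4)\,\mh^2<A<(22g_Y^4+6g_2^4)\,\mh^2+12\Delta_0\ .
\label{window}
\ee
Near $Q=10\tev$ we have $g_Y^2\simeq0.135$, $g_2^2\simeq0.39$,
$g_3^2\simeq0.90$ and $y_t^2\simeq0.58$. Then $\Delta_0\simeq1.56\,\mh^2$, and
Eq.~\eqref{window} reads
\be
1.9\lesssim A/\mh^2\lesssim20\ .
\label{windownum}
\ee
No squark is tachyonic in this range. Even for $\rho=0$, Eq.~\eqref{third}
gives $m_{Q_3}^2\simeq4.7\,\mh^2-\frac5{54}A$ and
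$m_{U_3}^2\simeq3.2\,\mh^2+\frac{11}{54}A$, and both are positive.

Like KMS, we fix $\mu$ and $B\mu$ by electroweak symmetry breaking and do not
explain their origin. Up to terms of order $m_Z^2$, the tree-level conditions
for $\mu$ and the pseudoscalar mass are
\be
|\mu|^2=\frac{m_{H_d}^2-m_{H_u}^2\tan^2\beta}{\tan^2\beta-1},\qquad
m_{A^0}^2=\frac{3\Delta}{|\cos2\beta|}\ .
\ee
For $\tan\beta>1$ both are positive throughout Eq.~\eqref{window}. Thus, for
given $\epsilon$ and given couplings obeying Eq.~\eqref{cond}, the spectrum is
viable over about a decade in $c$. The product $\se^2c$ must have the right
order of magnitude, but no cancellation is needed to lift the sleptons.

\subsection{Mass Sum Rules}

The five masses in Eq.~\eqref{light} depend on the $x$ sector through one
number. Eliminating it leaves four relations among the running masses:
\be
\begin{aligned}
m_E^2-4m_L^2&=6M_2^2, &\qquad 4m_D^2-m_U^2&=\tfrac83M_3^2,\\
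3(m_U^2-m_D^2)&=m_E^2, & m_D^2-m_Q^2&=\tfrac32M_2^2+\tfrac1{12}m_E^2\ .
\end{aligned}
\ee
This is one more independent relation than in the KMS model. There
$m_E^2-4m_L^2-6M_2^2=3B$, so the slepton and Wino masses alone can test whether
$B$ vanishes. In our model the right-handed sleptons are always more than twice
as heavy as the left-handed ones.

\section{Phenomenology\label{sec:pheno}}

The numbers in this section are direct evaluations of the formulas above. They
are leading-order running masses and omit MSSM threshold corrections.

\subsection{Benchmark Points}

Take
\be
\gx=0.5,\quad g_z=0.15,\quad\eta=0.6,\quad\kappa=\zeta=0.3,\quad y=0.1,\quad
\lambda=0.05\ .
\label{bench}
\ee
Then $k=2$, $G^2=0.02$, $r=\sqrt2$ and $\delta=0.0117$. The conditions of
Eq.~\eqref{cond} read $0.09\ge0.017$ and $0.212\ge0.173$. We find $d=0.517\,b$,
$m_x^2=20.6\,b$, and $m_x^2\ln(1+2d/m_x^2)=1.01\,b$. For $\mg=1000\tev$ the
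threshold is near $10^4\tev$, where $g_Y^2\simeq0.157$. Hence
$A\simeq25\,\se^2c\,\mh^2$, and Eq.~\eqref{windownum} becomes
\be
0.08\lesssim\se^2\,c\lesssim0.8\ .
\ee

For $c=1$ this is $0.27\lesssim\epsilon\lesssim0.67$. For $c=25$, which means
$\sqrt b=5\mg$, it is $0.06\lesssim\epsilon\lesssim0.18$. The extension of
Section~\ref{sec:small}, with $c=c_0=1$ and $\lambda_0=\lambda_1=10^{-5}$, has
$c_{\rm eff}\simeq2.7\times10^3$ and works at $\epsilon=0.01$.

Table~\ref{tab:bench} shows three spectra. All the superpartners are beyond the
reach of the LHC. The stops are in the range where the MSSM can give a
$125$~GeV Higgs boson at moderate $\tan\beta$~\cite{BGSS}, although we have not
computed the Higgs mass for these points. As in any spectrum this heavy, the
weak scale itself is tuned.

\begin{table}[t]
\centering
\begin{tabular}{|cc|cc|ccc|cc|c|}
\hline
$\epsilon$ & $A/\mh^2$ & $m_L$ & $m_E$ & $m_Q$ & $m_U$ & $m_D$
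& $m_{Q_3}$ & $m_{U_3}$ & $|m_{H_u}^2|^{1/2}$\\
\hline
0.07 & 3.1 & 4.2 & 10 & 16 & 18 & 16 & 14 & 13 & 13\\
0.10 & 6.3 & 7.1 & 15 & 16 & 19 & 17 & 14 & 15 & 13\\
0.15 & 14  & 11  & 24 & 16 & 23 & 18 & 14 & 19 & 10\\
\hline
\end{tabular}
\caption{Soft masses in TeV for Eq.~\eqref{bench} with $c=25$ and
$\mg=1000\tev$. We use $\rho=0.75$, which corresponds to an average
$y_t^2\simeq0.5$ below $m_x$. In each case
$(|M_1|,|M_2|,|M_3|)\simeq(9.4,\,2.5,\,17)\tev$.}
\label{tab:bench}
\end{table}

\subsection{Comments on Dark Matter}

One $x$-sector state is massless at tree level. It is a neutral, $\Pi$-even
fermion $\chi$, similar to the pseudo-goldstini of Ref.~\cite{CNT}, and it does
not enter Eq.~\eqref{main}. It can be made heavy by a small $R$-violating term
$W\supset\kappa_0S_0^3/3$. We show in Appendix~\ref{app:chi} that, in the model
of Eq.~\eqref{W} and to first order in $\kappa_0$,
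\be
m_\chi=\frac{2|\kappa_0|\,c}{\lambda}\,\mg\ .
\label{mchi}
\ee
For the points of Table~\ref{tab:bench}, $\kappa_0=10^{-5}$ gives
$m_\chi\simeq10\tev$. The vacuum has no flat directions, so for small
$\kappa_0$ it persists at least as a local minimum. It still preserves $\Pi$,
and $A$ changes continuously.

The lightest superpartner is then a Wino, provided the Higgsinos are heavier,
as they are at our benchmark points. Its thermal abundance matches the dark
matter density at a mass near $3\tev$~\cite{Hisano}, a possibility that
gamma-ray searches constrain strongly~\cite{CLPS,FR}. The lightest of the heavy
$\Psi$ and $\Xi$ states is also stable, so we assume that reheating takes place
well below its mass. We have not studied the cosmology further.

\section{Conclusion\label{sec:conc}}

Kinetic mixing with hypercharge can solve the tachyonic slepton problem without
any unsequestered field. In the model presented here, the compensator alone
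drives the $x$ sector to a vacuum that we obtained exactly at tree level. That
vacuum adds the positive mass $Y_i^2A$ of Eq.~\eqref{main} to each MSSM scalar.
Compared with Ref.~\cite{KMS}, the result is calculable and UV insensitive,
needs no supersymmetry-breaking singlet and no $D$-term tuning, and obeys an
additional sum rule.

The price is a larger hidden sector. The bound of Eq.~\eqref{bound} shows that
the larger gauge group is unavoidable for a sequestered one-loop solution,
though we do not claim that our matter content is minimal. The origin of $\mu$
and $B\mu$ is left open.

\appendix

\section{Soft Masses at One Loop\label{app:loop}}

We work under assumptions (i)--(iii) of Section~\ref{sec:soft}. Let $n$ be the
unit vector with components proportional to $x_jv_j$. If there is a parity, $n$
is odd, and odd and even fields do not mix at quadratic order. In that case we
keep only the odd fields.

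Let $M$ be the symmetric mass matrix of the chiral fermions, and set
$K=M^\dagger M$. In the basis (gaugino, chiral fermions),
\be
\MF=\begin{pmatrix}0&m_xn^\dagger\\ m_xn^*&M\end{pmatrix},\qquad
\MF^\dagger\MF=\begin{pmatrix}m_x^2&m_xn^TM\\
m_xM^\dagger n^*&m_x^2nn^\dagger+K\end{pmatrix}.
\label{MF}
\ee
The quadratic potential for the scalar fluctuations $\varphi$ is
\be
V_2(\varphi)=\varphi^\dagger(K+m^2)\varphi
+{\rm Re}(\varphi^T\mathcal{B}\varphi)+m_x^2({\rm Re}\,n^\dagger\varphi)^2\ ,
\label{V2}
\ee
where $\mathcal{B}$ collects the $F$-terms and holomorphic soft terms. We regard
$\varphi$ as a real vector, with inner product
$\langle\varphi,\varphi'\rangle={\rm Re}\,\varphi^\dagger\varphi'$, and write
$V_2=\langle\varphi,\MS\varphi\rangle$. For Euclidean momentum squared $t>0$,
define
\be
R_S(t)=\langle n,(t+\MS)^{-1}n\rangle,\qquad
R_F(t)=n^\dagger(t+\MF^\dagger\MF)^{-1}n\ ,
\ee
where in $R_F$ the vector $n$ is given a zero gaugino component.

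\subsection*{The one-loop formula}

The formula we need is equivalent to Eq.~(2.7) of Ref.~\cite{IS}. We rederive
it in a convenient form. Give a real background value $a$ to a light scalar
with coupling $e=-\se g_YY_i$ to $V_x$. Diagrams with a $D$-term tadpole are
linear in $Y_i$ and belong to $B$. The background has three other effects.
\begin{itemize}
\item It adds $2e^2a^2$ to the squared mass of the vector.
\item It gives a Dirac mass $\sqrt2\,ea$ to the gaugino and the light fermion.
To order $a^2$ this multiplies the fermion determinant by
$1+4e^2a^2[(t+\MF^\dagger\MF)^{-1}]_{00}$, where $0$ labels the gaugino.
\item It changes the last term of Eq.~\eqref{V2} to
$(m_x{\rm Re}\,n^\dagger\varphi+\sqrt2\,ea\,{\rm Re}\,\delta a)^2$. This
multiplies the scalar determinant by $1+2e^2a^2(1-m_x^2R_S)/t$.
\end{itemize}
In Landau gauge the logarithms of the three determinants enter the effective
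potential with weights $\frac32$, $-1$ and $\frac12$, and with measure
$t\,dt/16\pi^2$. The first column of $\MF$ is $m_xn^*$, and
$\MF\MF^\dagger=(\MF^\dagger\MF)^*$. Therefore
\be
t\,[(t+\MF^\dagger\MF)^{-1}]_{00}
=1-[\MF^\dagger(t+\MF\MF^\dagger)^{-1}\MF]_{00}=1-m_x^2R_F\ .
\ee
Collecting the coefficient of $Y_i^2a^2$ gives
\be
A=\frac{\se^2g_Y^2}{16\pi^2}\,m_x^2\,(L_S-4L_F),\qquad
L_{S,F}=\int_0^\infty dt\left[\frac1{t+m_x^2}-R_{S,F}(t)\right].
\label{master}
\ee
In our model $R_F=1/(t+m_x^2)$ and $R_S=1/(t+m_x^2+2d)$, which gives
Eq.~\eqref{main}.

\subsection*{Proof of the bound}

Use units with $m_x=1$. For $u>0$ define
\be
\sigma(u)=\frac1{n^\dagger(u+K)^{-1}n}-u
=\min_{n^\dagger\xi=1}\left[\xi^\dagger K\xi+u(|\xi|^2-1)\right].
\ee
The second form follows from the Cauchy--Schwarz inequality. Since
$n^\dagger\xi=1$ implies $|\xi|\ge1$, the function $\sigma$ is non-negative and
non-decreasing. Taking $\xi=n$ shows that it is bounded. For any $\alpha>0$,
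inverting a rank-one perturbation gives
\be
n^\dagger(t+\alpha K+nn^\dagger)^{-1}n=\frac1{t+1+\alpha\,\sigma(t/\alpha)}\ .
\label{rank1}
\ee
We will use twice the fact that inversion reverses inequalities between
positive matrices.

\emph{Scalars.} The absence of tachyons means that $V_2(i\varphi)\ge0$. The term
in $\mathcal{B}$ changes sign under $\varphi\to i\varphi$, so
\be
V_2(\varphi)\le V_2(\varphi)+V_2(i\varphi)
\le\varphi^\dagger(2K+2m_{\max}^2+nn^\dagger)\varphi\ .
\ee
By Eq.~\eqref{rank1}, $R_S(t)\ge1/[2u+1+2\sigma(u)]$ with
$u=t/2+m_{\max}^2$. In $L_S$ we add and subtract $1/(2u+1)$. The remaining
integrand is non-negative, so we may extend its range down to $u=0$. The result
is
\be
L_S\le\ln(1+2m_{\max}^2)+J,\qquad
J=\int_0^\infty\frac{du}{(u+\frac12)^2}\;
\frac{\sigma(u)}{1+\sigma(u)/(u+\frac12)}\ .
\label{LS}
\ee

\emph{Fermions.} By Eq.~\eqref{MF}, the chiral block of
$(t+\MF^\dagger\MF)^{-1}$ is the inverse of the Schur complement
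\be
t+nn^\dagger+M^\dagger\Big(1-\frac{n^*n^T}{1+t}\Big)M
\;\ge\;t+nn^\dagger+\frac t{1+t}K\ ,
\ee
where we used $n^*n^T\le1$. Equation~\eqref{rank1} with $\alpha=t/(1+t)$ now
bounds $R_F$ from above, and gives
\be
L_F\ge\int_0^\infty\frac{t\,dt}{(1+t)^3}\;
\frac{\sigma(1+t)}{1+t\,\sigma(1+t)/(1+t)^2}\ .
\label{LF}
\ee

\emph{Comparison.} In $J$ substitute $u=t^2/(2+4t)$, which maps $(0,\infty)$
monotonically onto itself. Then $u+\frac12=(1+t)^2/(2+4t)$ and
$du/(u+\frac12)^2=4t\,dt/(1+t)^3$, so
\be
J=4\int_0^\infty\frac{t\,dt}{(1+t)^3}\;
\frac{\sigma(u)}{1+(2+4t)\,\sigma(u)/(1+t)^2}\ .
\label{J}
\ee
The function $\sigma/(1+\gamma\sigma)$ increases with $\sigma$ and decreases
with $\gamma$. We have $\sigma(u)\le\sigma(1+t)$ because $u<1+t$, and also
$2+4t>t$. The integrand of Eq.~\eqref{J} is therefore at most that of
Eq.~\eqref{LF} at every $t$. Thus $J\le4L_F$, and
$L_S-4L_F\le\ln(1+2m_{\max}^2)$. This proves Eq.~\eqref{bound}.

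As a check, take a single odd field with $M=\mu'$ and $m^2=0$. Then
$\sigma=\mu'^2$, and Eqs.~\eqref{LS} and \eqref{LF} are equalities. Expanding
them gives $L_S-4L_F=-\frac53\mu'^4+O(\mu'^6)$, in agreement with Eq.~(20) of
Ref.~\cite{KSS}.

\section{Minimizing the Scalar Potential\label{app:vac}}

With the MSSM scalars set to zero, the potential is
$V=\lambda^2|PN|^2+\Omega-b(PN+\hc)$, where
\begin{align}
\Omega={}&y^2|N|^4+|\eta HH'-\kappa P^2|^2+\tfrac12g_z^2D_z^2
+\tfrac12\gx^2D_x^2+\eta^2|S_-|^2(|H|^2+|H'|^2)\nonumber\\
&+\zeta^2|P|^2(|\Psi|^2+|\Psi'|^2+|\Xi|^2+|\Xi'|^2)
+|\lambda\tilde S_0P+2yS_+N|^2\nonumber\\
&+|\lambda\tilde S_0N-2\kappa S_-P+\zeta(\Psi\Xi+\Psi'\Xi')|^2\ .
\end{align}
Here $D_x$ and $D_z$ are the charge-weighted sums of the squared moduli. Write
$p=|P|^2$, $q=|N|^2$, $w=\sqrt{pq}$ and
$\ell=\frac12(|H|^2+|H'|^2)\ge|HH'|$. Then
\be
D_z=p-q+2\ell+2|S_+|^2-2|S_-|^2-|\Psi|^2-|\Psi'|^2\ .
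\ee
We will show that every field configuration satisfies
\be
\Omega\ge r\delta\,w^2\ .
\label{lemma}
\ee

This is trivial for $w=0$. Both sides are homogeneous of degree four, so for
$w>0$ we may rescale the fields to make $w=w_0$. Set $\Omega_0=r\delta w_0^2$.
Equations~\eqref{defs}, \eqref{vac} and \eqref{d} imply
$y^2=\delta r(r+1)/2k$ and
\be
kp_0=rq_0,\qquad d=G^2(kp_0-q_0),\qquad 2y^2q_0=(r+1)d\ ,
\label{id1}
\ee
from which
\be
\Omega_0=k\delta p_0^2=\sqrt{kr}\,d\,w_0=y^2q_0^2+\frac{d^2}{2G^2}
=\frac{2r}{r+1}\,y^2q_0^2\ .
\label{id2}
\ee
Suppose that a configuration has $w=w_0$ and $\Omega\le\Omega_0$. We show that
it then has $\Omega=\Omega_0$, and we identify it.

\emph{Step 1: $P$ and $H$ cannot be small.} From $y^2q^2\le\Omega_0$ and
Eq.~\eqref{id2} we get $q<\sqrt2\,q_0$, and so $p>p_0/\sqrt2$. Also
\be
\kappa p-\eta\ell\le|\eta HH'-\kappa P^2|\le\sqrt{\Omega_0}=\sqrt{k\delta}\,p_0\ .
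\ee
With Eq.~\eqref{cond} and $d=\delta p_0$, these inequalities give
\be
\zeta^2p>d,\qquad\eta^2\ell>d\ .
\label{step1}
\ee

\emph{Step 2: tangent bounds.} A square lies above each of its tangent lines,
so
\be
\begin{gathered}
y^2q^2\ge2y^2q_0q-y^2q_0^2,\qquad
\tfrac12g_z^2D_z^2\ge dD_z-\frac{d^2}{2g_z^2},\\
|\eta HH'-\kappa P^2|^2\ge\frac{2d}\eta(\kappa p-\eta\ell)-\frac{d^2}{\eta^2}\ .
\end{gathered}
\label{tangent}
\ee
Insert these in $\Omega$, and drop the $D_x^2$ term and the last square. The
terms $\pm2d\ell$ cancel, and the constants sum to $-\Omega_0$. Using
Eq.~\eqref{id1},
\begin{align}
\Omega\ge{}&d(kp+rq)-\Omega_0+2(\eta^2\ell-d)|S_-|^2+2d|S_+|^2
+|\lambda\tilde S_0P+2yS_+N|^2\nonumber\\
&+(\zeta^2p-d)(|\Psi|^2+|\Psi'|^2)+\zeta^2p\,(|\Xi|^2+|\Xi'|^2)\ .
\label{sos}
\end{align}
The first term obeys $d(kp+rq)\ge2\sqrt{kr}\,d\,w_0=2\Omega_0$. Every term after
the second is non-negative by Eq.~\eqref{step1}. Hence $\Omega\ge\Omega_0$,
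which proves Eq.~\eqref{lemma}.

\emph{Step 3: the case of equality.} Equality requires $kp=rq$, so that $p=p_0$
and $q=q_0$. By Eq.~\eqref{sos} it requires $S_\pm$, $\tilde S_0$, $\Psi$,
$\Psi'$, $\Xi$ and $\Xi'$ to vanish. By the last bound in Eq.~\eqref{tangent}
it requires $|H|=|H'|=h$, with $HH'$ in phase with $P^2$. Note that $h^2>0$ by
Eq.~\eqref{cond}. Conversely, at such a point the dropped terms vanish and
$D_z=kp_0-q_0-2d/\eta^2=d/g_z^2$, so every bound is attained.

It now follows that
\be
V\ge(\lambda^2+r\delta)w^2-2bw\ge-bw_0\ ,
\ee
with equality exactly when $PN=w_0$ and the conditions of Step 3 hold. Two
combinations of the four phases are fixed, and the other two are gauge
transformations. This establishes Eqs.~\eqref{vac} and \eqref{d}. Each
condition for equality is enforced by a remainder that is quadratic in the
departure from it. The Hessian is therefore positive transverse to the gauge
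orbit.

For the extension of Eq.~\eqref{ext}, a shift of $S_0'$ removes the
supersymmetric mass of $\Sigma$. Put $v=|\Sigma|^2$ and $b_0=c_0\mg^2$.
Equation~\eqref{lemma} gives
\be
V\ge(\lambda w-\lambda_1v)^2+\lambda_0^2v^2+r\delta w^2-2bw-2b_0v\ .
\ee
Equality holds on the rescaled configurations of Step 3 when $PN$ and
$\Sigma^2$ are positive and the shifted $S_0'$ vanishes. The right side is a
strictly convex quadratic, minimized at
\be
(\lambda^2+r\delta)\,w=b+\lambda\lambda_1v,\qquad
(\lambda_0^2+\lambda_1^2)\,v=b_0+\lambda\lambda_1w\ .
\ee
The solution has $w,v>0$. The first equation reproduces the original vacuum
with $c_{\rm eff}\mg^2=b+\lambda\lambda_1v$, and the second gives
Eq.~\eqref{ceff}. The new fields are $\Pi$-even, so the derivation of
Eq.~\eqref{main} is unchanged.

\section{The Light Fermion\label{app:chi}}

At $\kappa_0=0$ the $\Psi$ and $\Xi$ fermions and all the $\Pi$-odd fermions are
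massive. The remaining mass matrix pairs four fermions ($S_0$, $S_\pm$ and the
$U(1)_z$ gaugino) with three ($P$, $N$ and $H+H'$). Its $3\times3$ chiral block
has determinant proportional to $\lambda y\eta\,q_0h\ne0$. Exactly one fermion
$\chi$ is therefore massless.

Now include $\kappa_0S_0^3/3$. Completing the square in the $F$-term of $S_0$
gives
\be
V=V'+\frac{b}{\lambda}(\kappa_0S_0^2+\hc)-\frac{b^2}{\lambda^2}\ ,
\ee
where $V'$ is the globally supersymmetric potential of
\be
W'=W_x-c\,\mg PN+\tfrac13\kappa_0S_0^3-\frac b\lambda S_0\ .
\ee
The linear term does not affect the fermion mass matrix $\mathcal M$. Let $f$ be
the goldstino direction of this auxiliary theory, with chiral components
$W_j'^*$ and $U(1)_z$ gaugino component $g_zD_z/\sqrt2$. Then $|f|^2=V'$. The
chiral components of $\mathcal Mf$ are $\partial_jV'$, and its gaugino
components vanish by gauge invariance. At $\kappa_0=0$, $f$ is therefore the
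zero mode $\chi$.

At the minimum of $V$, the only non-zero holomorphic derivative of $V'$ is
$\partial V'/\partial S_0=-2b\kappa_0S_0/\lambda$. First-order perturbation
theory gives
\be
m_\chi=\frac{|f^T\mathcal Mf|}{|f|^2}
=\frac{2b\,|\kappa_0S_0|\,|W'_{S_0}|}{\lambda V'}\ .
\ee
At zeroth order $S_0=c\,\mg/\lambda$, $|W'_{S_0}|=b/\lambda-\lambda w_0$, and
$V'=b^2/\lambda^2-bw_0=(b/\lambda)|W'_{S_0}|$. Equation~\eqref{mchi} follows.

\end{document}
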